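\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Factorization statistics on affine subspaces]{Factorization statistics on affine subspaces and point configurations in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

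\begin{abstract}
Hyde expressed the mean of a factorization statistic over all monic degree $d$ polynomials in $\FF_q[x]$ through the cohomology of ordered configurations in $\RR^3$. We show that his formula persists on every affine subspace on which any $k$ local conditions are independent. The error is exponential in $d$ times a negative power of $q$ whose exponent is linear in $k$. This holds in every codimension and characteristic, and the linear order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

How random must a polynomial be for its factorization to look random? Call a function $P$ on the set $\poly_d(\FF_q)$ of monic degree $d$ polynomials a \emph{factorization statistic} if $P(f)$ is determined by the degrees of the irreducible factors of $f$, listed with multiplicity. Such a function is the same thing as a class function of $S_d$. Hyde \cite[Thm. 1.1]{Hyde} proved that its mean is
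\begin{equation}\label{hyde}
E_d(P)=\sum_{j=0}^{d-1}\frac{\langle P,\psi_d^j\rangle}{q^j},
\end{equation}
where $\psi_d^j$ is the character of $H^{2j}(\PConf_d(\RR^3),\QQ)$ and $\PConf_d(\RR^3)$ is the space of $d$ distinct ordered points in $\RR^3$.

Now impose linear conditions on $f$. A single condition can spoil \eqref{hyde}. On the hyperplane $f(0)=f(1)$, the points $0$ and $1$ are both roots with probability $1/q$ instead of $1/q^2$, which changes the expected number of pairs of roots. We show that if local dependencies of this kind are absent, then \eqref{hyde} survives even $(1-\varepsilon)d$ conditions.

Let $A=f_0+W$ be an affine subspace of $\poly_d(\FF_q)$ of dimension $h\geq1$. Its \emph{modulus} $M$ is the monic greatest common divisor of the elements of $W$. Let $d'$ be the largest degree occurring in $W/M=\{F/M:F\in W\}$. For $k\geq1$, we say that $A$ is \emph{$k$-uniform} if $f_0$ is coprime to $M$ and the following holds.
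\begin{quote}
Whenever $0\neq G\in\overline{\FF}_q[x]$, $j\geq 0$ and $\deg G+j\leq k$, the residue modulo $G$ and the coefficients of $x^{d'},\ldots,x^{d'-j+1}$ of an element of $(W/M)\otimes\overline{\FF}_q$ may be prescribed arbitrarily and simultaneously.
\end{quote}
In other words, the moving part of the linear system $W$ on $\PP^1$ is $(k-1)$-very ample. Short intervals and coprime arithmetic progressions are $h$-uniform. They are very special examples: for $\varepsilon d\leq h\leq d/3$ and large $q$, most subspaces are $\lfloor h/4\rfloor$-uniform and contain no progression with $q^2$ terms (Section \ref{sec generic}).

Write $E_A(P)$ for the mean of $P$ on $A$, and $E_{d,M}(P)$ for its mean on the polynomials in $\poly_d(\FF_q)$ coprime to $M$. With $P_D(f):=P(Df)$, inclusion-exclusion and \eqref{hyde} give
\[
E_{d,M}(P)=\prod_{\pi\mid M}\Big(1-\frac1{q^{\deg\pi}}\Big)^{-1}\sum_{D\mid M}\mu(D)\sum_{j\geq0}\frac{\langle P_D,\psi^j_{d-\deg D}\rangle}{q^{j+\deg D}}.
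\]
Throughout, $\pi$ denotes a monic irreducible. We measure $P$ by
\[
\|P\|:=\sum_{\chi\text{ irreducible}}|\langle P,\chi\rangle|\,\chi(1),
\]
so the character of a representation $V$ has norm $\dim V$. Put $\theta=1/4$ for odd $q$ and $\theta=1/6$ for even $q$.

\begin{thm}\label{thm main}
Let $q$ be any prime power and let $A\subseteq\poly_d(\FF_q)$ be a $k$-uniform affine subspace with modulus $M$. Every factorization statistic $P$ satisfies
\[
|E_A(P)-E_{d,M}(P)|\leq 2^{8d}\,\|P\|\,q^{2-\theta k}.
\]
In particular, if $M=1$, then
\[
\bigg|E_A(P)-\sum_{j=0}^{d-1}\frac{\langle P,\psi_d^j\rangle}{q^j}\bigg|\leq 2^{8d}\,\|P\|\,q^{2-\theta k}.
\]
\end{thm}

If $k\geq\varepsilon d$ and $q\geq2^{96/\varepsilon}$, the error is at most $\|P\|q^{2-k/12}$. This is a power saving over a fixed field as $d\to\infty$. Conversely, if $W$ fails to surject modulo a polynomial of degree $j\leq d/3$, then \eqref{hyde} fails at order $j$ or earlier on some translate, over a suitable extension (Proposition \ref{prop converse}). So the condition modulo $G$ is needed, and $\theta$ cannot exceed $1$.

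A bounded statistic can have superexponential norm. Our second result covers all bounded statistics, and so compares the splitting measures in total variation.

\begin{thm}\label{thm bounded}
Let $A$ be as in Theorem \ref{thm main} and suppose $|P|\leq1$. For every real $L\geq1$,
\[
|E_A(P)-E_{d,M}(P)|\leq(2^{10}L)^d\,q^{2-\theta k/2}+2\exp\Big(6-\frac{kL}{2d}\Big).
\]
\end{thm}

For $k\geq\varepsilon d$ take $L=q^{\varepsilon/24}$. The error is then $O_{\varepsilon,J}(q^{-J})$ for every $J$, uniformly in $A$, $P$ and $d\geq d_0(\varepsilon,J)$.

\subsection{Related work}
Petersen and Tosteson \cite{PT} gave a geometric proof of \eqref{hyde} and extended it to Weyl groups. Their averages, like Hyde's, run over a whole space.

Factorization types in linear families were studied by Cohen \cite{Cohen} and by Cesaratto, Matera and P\'erez \cite{CMP}. Bank, Bary-Soroker and Rosenzweig \cite{BBR} treated intervals and progressions. These estimates save a bounded power of $q$, so they do not detect the later terms of \eqref{hyde}. For fixed $q$, Gorodetsky \cite{Gor} handled general factorization functions on intervals and progressions down to about the square root of the full length.

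The closest results are due to Sawin. For $q$ a power of the prime $p$, he saves about $q^{h(1-1/p)/2}$ on short intervals \cite{S1}, with a constant of size $(d+2)^{2d-h}$ for the M\"obius and von Mangoldt functions. On progressions to squarefree moduli he approaches square-root cancellation over a large fixed field \cite{S2}. In those two cases his exponents of $q$ are better than ours. Theorem \ref{thm main} requires no congruence structure on $A$ and no condition on $M$.

We take from \cite{S1}, and from Katz's appendix to \cite{Hooley}, the plan of comparing a variety with a generic deformation through vanishing cycles. Our count of Frobenius eigenvalues is an equivariant version of the method of Bombieri \cite{Bom} and Adolphson and Sperber \cite{AS}, which rests on Dwork's theory. The main new step is the analysis of wild ramification at infinity for a general linear system, in Sections \ref{sec local} and \ref{sec critical}.

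\subsection{Further questions}
Proposition \ref{prop converse} does not show that the condition on top coefficients is necessary.

\begin{question}
For $M=1$, does Theorem \ref{thm main} hold with some $\theta>0$ if we assume only surjectivity modulo each $G$ of degree at most $k$?
\end{question}

For fixed $q$, the bound of Theorem \ref{thm bounded} does not tend to zero with $d$.

\begin{question}
If $k\geq\varepsilon d$ and $q$ is large and fixed, does the error tend to zero as $d\to\infty$, uniformly over $|P|\leq1$?
\end{question}

We do not determine the best $\theta$. Square-root cancellation can fail in small characteristic even on short intervals \cite{S3}.

\section{Twisted Grothendieck-Lefschetz formulas on subspaces}

Let $\kappa=\overline{\FF}_q$, of characteristic $p$. Fix a prime $\ell\neq p$ and an isomorphism $\overline{\QQ}_\ell\cong\CC$. We write $Q=q^n$. Over $\FF_Q$, statistics refer to factorization over $\FF_Q$. Implied constants in this section may depend on everything except $n$.

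By linearity it suffices to prove Theorem \ref{thm main} for the character $P=\chi_V$ of a representation $V$. We assume $q\geq4$ and $\theta k>2$, since otherwise the trivial bound $2\dim V$ suffices. Note that $k\leq h\leq d$.

The sum of $\chi_V$ over $A(\FF_Q)$ will be an integer combination of $n$th powers of Frobenius eigenvalues. We identify the large eigenvalues and then count the rest.

\subsection{Higher Lie representations}
Let $\lambda=(e_1,\ldots,e_r)$ be a partition of $d$ with $r_e$ parts of size $e$. The centralizer of a permutation of type $\lambda$ is $C_\lambda\rtimes G_\lambda$, where $C_\lambda=\prod_i\ZZ/e_i$ and $G_\lambda=\prod_eS_{r_e}$. Choose a faithful character of $\ZZ/e$ for each $e$. Their product extends to a character $\zeta$ of the centralizer, trivial on $G_\lambda$, which induces the higher Lie representation $\lie_\lambda$. Put
\[
V_\lambda:=(V\otimes\zeta)^{C_\lambda},\qquad
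\varpi_\lambda:\AA^r\to\poly_d,\quad y\mapsto\prod_i(x-y_i)^{e_i}.
\]
Then $V_\lambda$ is a representation of $G_\lambda$ of dimension at most $\dim V$, and $\varpi_\lambda$ is finite and $G_\lambda$-invariant. The following is a pointwise form of the product identity used in \cite{Hyde}.

\begin{prop}\label{prop point}
For every $f\in\poly_d(\FF_Q)$,
\begin{equation}\label{point}
\chi_V(f)=\sum_{\lambda\vdash d}\frac1{|G_\lambda|}\sum_{\sigma\in G_\lambda}\chi_{V_\lambda}(\sigma)\,\#\{y\in\kappa^r:y^Q=\sigma y,\ \varpi_\lambda(y)=f\}.
\end{equation}
Thus $\chi_V$ is the trace function of the weight zero sheaf
$\mathcal F:=\bigoplus_\lambda(\varpi_{\lambda*}\overline{\QQ}_\ell\otimes V_\lambda)^{G_\lambda}$.
\end{prop}

\begin{proof}
Use variables $a_1,a_2,\ldots$ and symbols $[f]$ with $[fg]=[f][g]$. Set
\[
b_{l,e}:=\frac1e\sum_{i\mid e}\mu(i)a_{il}^{e/i},\qquad
\Lambda_{l,e}:=\sum_{\deg\pi\mid l}\deg\pi\cdot[\pi]^{el/\deg\pi}.
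\]
Attach the pair $(l,e)$ to each $l$-cycle of $\sigma$ in $S_{r_e}$. The sum of $[\varpi_\lambda(y)]$ over the solutions of $y^Q=\sigma y$ is $\prod\Lambda_{l,e}$.

Let $z\in C_\lambda$. If its components along such a cycle add up to an element of order $i$, then $z\sigma$ has $e/i$ cycles of length $il$ on the corresponding block. A faithful character sums to $\mu(i)$ over the elements of order $i$. Hence $\chi_{V_\lambda}(\sigma)=|C_\lambda|^{-1}\sum_z\zeta(z)\chi_V(z\sigma)$ is the image of $\prod b_{l,e}$ under the linear map $a_{\nu_1}a_{\nu_2}\cdots\mapsto\chi_V(\nu)$.

By the exponential formula, \eqref{point} follows from
\[
\exp\sum_{l,e\geq1}\frac{b_{l,e}\Lambda_{l,e}}l=\prod_\pi\frac1{1-a_{\deg\pi}[\pi]}.
\]
To check this, put $l=u\deg\pi$ and $e=ij$. The terms involving $\pi$ in the exponent are
\[
\sum_{u,i,j}\frac{\mu(i)}{uij}\,a_{ui\deg\pi}^j[\pi]^{uij}=\sum_j\frac{a_{\deg\pi}^j[\pi]^j}{j}.\qedhere
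\]
\end{proof}

Summing \eqref{point} over all $f$ gives $\sum_\lambda Q^r\langle V,\lie_\lambda\rangle$. This recovers \eqref{hyde}, because $H^{2j}(\PConf_d(\RR^3),\QQ)$ is the sum of the $\lie_\lambda$ with $r=d-j$ \cite{SW}.

We will use twice that $d$ has at most $2^{d-1}$ partitions and that
\begin{equation}\label{orbits}
\prod_e\binom{r_e+ed}{r_e}\leq4^d\prod_{e\geq1}(1-4^{-e})^{-(ed+1)}\leq2^{3d+1}.
\end{equation}
The first inequality comes from the binomial series. The second holds because $\prod(1-4^{-e})^e\geq1-\sum e4^{-e}>1/2$.

\subsection{A family of subspaces}
View polynomials of degree at most $d$ as sections of $\mathcal O(d)$ on $\PP^1$. The base divisor $\mm=\sum m_vv$ of $W$ consists of the zeros of $M$ and the point $\infty$, where $m_\infty=d-\deg M-d'\geq1$. Let $\widetilde W=\{Mg:\deg g\leq d'\}$ be the space of all sections vanishing on $\mm$.

Consider tuples $b=(f_0,F_1,\ldots,F_h)$, with $f_0\in\poly_d$ coprime to $M$ and $F_i\in\widetilde W$. Let $W_b$ be the geometric span of the $F_i$. For an effective divisor $E$, let $W_b(-E)$ be the subspace vanishing on $\mm+E$. Define $B$ to be the variety of those $b$ for which the $F_i$ are independent and
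\begin{equation}\label{uniform}
\operatorname{codim}_{W_b}W_b(-E)=\deg E\quad\text{whenever }\deg E\leq k.
\end{equation}
Effective divisors of given degree form a projective variety, so $B$ is open in an affine space. The definition of $k$-uniformity says that $A$ comes from a point of $B(\FF_q)$.

Let $S_b(n)$ be the sum of $\chi_V(f_0+\sum a_iF_i)$ over $a\in\FF_Q^h$. Let $\mathcal M(n)$ be $Q^hE_{d,M}(\chi_V)$, computed over $\FF_Q$.

\begin{lem}\label{lem variance}
The mean of $|S_b(n)-\mathcal M(n)|^2$ over $B(\FF_Q)$ is $O(Q^h)$.
\end{lem}

\begin{proof}
The map $f\mapsto(f\bmod M,\ t^{\deg f}f(1/t)\bmod t^{m_\infty})$ is multiplicative. It identifies the cosets of $\widetilde W$ in $\poly_d(\FF_Q)$ that are coprime to $M$ with a group of order at most $Q^{d-d'-1}$. Let $\xi$ be a nontrivial character of this group, extended by zero. Weil's Riemann hypothesis gives $\xi(\Lambda_{l,1})=O(Q^{l/2})$ (see \cite{Gor}). For $e\geq2$ we have $|\xi(\Lambda_{l,e})|\leq Q^l\leq Q^{el/2}$. So \eqref{point} yields $\sum_f\chi_V(f)\xi(f)=O(Q^{d/2})$. By Parseval's identity, the means of $\chi_V$ on these cosets have variance $O(Q^{-d'-1})=O(Q^{-h})$.

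The density of $B$ among all tuples $b$ tends to $1$, so we may average over all tuples. Expand the square as a sum over pairs $a,a'$. The diagonal contributes $O(Q^h)$. For $a\neq a'$, the two polynomials are independent uniform elements of one uniform coset. Each such pair therefore contributes the variance just estimated.
\end{proof}

\begin{lem}\label{lem mainterm}
We have $\mathcal M(n)=\sum_{j\geq0}u_j(n)Q^{h-j}$, where $u_j(n)$ is a signed sum of the $n$th powers of at most $2^{5d+j-1}\dim V$ roots of unity.
\end{lem}

\begin{proof}
Let $M$ have $\omega<d$ distinct roots, and let $U$ be their complement in $\AA^1$. By \eqref{point} and the K\"unneth formula, the sum of $\chi_V$ over polynomials coprime to $M$ is the alternating trace of Frobenius on $\bigoplus_\lambda(H_c^*(U)^{\otimes r}\otimes V_\lambda)^{G_\lambda}$. Each eigenvalue is a root of unity times $q^i$ with $0\leq i\leq d$. Since $\dim H_c^*(U)=\omega+1$, counting orbits of basis tensors with \eqref{orbits} gives at most $2^{4d}\dim V$ eigenvalues.

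Let $\phi$ be the permutation matrix of Frobenius on the roots of $M$. The number of polynomials coprime to $M$ is $Q^d\det(1-\phi^n/Q)$, with reciprocal $\sum_jQ^{-d-j}\Tr\mathrm{Sym}^j\phi^n$. The $j$th symmetric power has dimension at most $2^{d-1+j}$. Multiplying the two expansions proves the lemma.
\end{proof}

\subsection{Local structure at infinity}\label{sec local}
In this subsection and the next we work over $\kappa$. Compactify the family to $B\times\PP^h$. The point $(b,s:a)$ corresponds to the section
\[
f=sf_0+F,\qquad F=\textstyle\sum a_iF_i.
\]
Pull $\mathcal F$ back by $f/s$ and extend it by zero across $s=0$. We keep the name $\mathcal F$. Write $\mathcal L(\cdot)$ for the Artin-Schreier sheaf attached to a fixed nontrivial character of $\FF_p$.

\begin{lem}\label{lem wild}
Let $m=m'p^a$ with $a\geq1$ and $p\nmid m'$. Put $N=m-m'$, which is prime to $p$.
\begin{enumerate}
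\item If $g_0g_1\neq0$, a change of coordinate turns the series $g_0t^m+g_1t^{m+1}+\cdots$ into $(g_0^{m+1}/g_1^m)(t^m+t^{m+1})$.
\item Adjoin to $\kappa((z^{1/N}))$ the $m$ roots of positive valuation of $t^m+t^{m+1}=z$. The Galois group is abelian, and its characters have the form $\mathcal L(\alpha z^{-1/N})$ with $\alpha$ in a finite set $\mathfrak A_m\subset\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Rescaling reduces us to $g_0=g_1=1$. For $j\geq2$, the substitution $t\mapsto t+\epsilon t^j$ fixes the coefficients below $t^{m+j}$. It adds $\epsilon$ to the coefficient of $t^{m+j}$, or $\epsilon+\epsilon^2$ if $p^a=j=2$. So the higher terms can be removed one at a time.

(2) By (1), we may replace the left side by a constant multiple of $(t^{p^a}/(1-t))^{m'}$. Each root then satisfies $t^{p^a}=-\eta^{p^a-1}(1-t)$, where $\eta$ is a constant multiple of $z^{1/N}$. Putting $t=\eta w$ gives $w^{p^a}-w=-1/\eta$. This extension is the compositum of the extensions $w^p-w=-c/\eta$ for $c\in\FF_{p^a}$.
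\end{proof}

Fix a local coordinate $t$ at each point $v$ of $\mm$. For $b\in B(\kappa)$ and $F\in W_b$, expand
\[
F/f_0=t^{m_v}\sum_{i\geq0}g_{v,i}(F)\,t^i.
\]
The $g_{v,i}$ are linear forms on $W_b$. Call $v$ \emph{ordinary} for $F$ if $p\mid m_v$ and $g_{v,0}(F)g_{v,1}(F)\neq0$. For $F\neq0$, define $E(F)=\sum\epsilon_vv$ as follows.
\begin{itemize}
\item Off $\mm$, let $\epsilon_v=\ord_vF$ if this is at least $2$, and let $\epsilon_v=0$ otherwise.
\item At an ordinary point, let $\epsilon_v=0$.
\item At any other point of $\mm$, let $\epsilon_v=\min\{i:(m_v+i)g_{v,i}(F)\neq0\}$, possibly infinite.
\end{itemize}
When $p\mid m_v$, define $m_v'$ and $N_v$ as in Lemma \ref{lem wild}. Let $\Omega\subset\kappa^\times$ be the finite set of all $-\alpha^{N_v}$ with $0\neq\alpha\in\mathfrak A_{m_v}$.

We call $F$ \emph{critical} in two cases. The first is that $\deg E(F)>k$. The second is that $\deg E(F)\leq k$ and there is a nonempty set $S$ of ordinary points, all with the same $N_v$, together with $\beta_v\in\kappa^\times$ and $\omega_v\in\Omega$, such that
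\begin{equation}\label{critical}
\beta_v^{N_v}=\omega_v\frac{g_{v,0}(F)^{m_v'+1}}{g_{v,1}(F)^{m_v}}
\qquad\text{and}\qquad
\sum_{v\in S}\beta_vg_{v,0}=0\ \text{ on }W_b(-E(F)).
\end{equation}

\begin{prop}\label{prop ula}
If $F$ is not critical, then $\mathcal F$ is universally locally acyclic over $B$ near the corresponding point of $s=0$.
\end{prop}

\begin{proof}
Local acyclicity passes to direct summands and can be checked on a smooth cover. So we treat the sheaf $\mathcal G$ obtained from one $\varpi_{\lambda*}\overline{\QQ}_\ell$, and work on $B\times(\AA^{h+1}\setminus0)$. Let $(R,\nn)$ be the henselian local ring at our point, and put $E=E(F)$.

Over $R$, the zero scheme of $f$ is a disjoint union of finite flat schemes $Z_v$ of degree $\ord_vF$, one for each zero $v$ of $F$. Where $s\neq0$, a stalk of $\mathcal G$ has as basis the tuples $y$ with $\sum e_i[y_i]=\operatorname{div}f$. Sort these tuples according to which $Z_v$ contains each $y_i$. This writes $\mathcal G$ as a sum of products $\bigotimes_v\mathcal G_v$. Each $\mathcal G_v$ is the direct image of the constant sheaf on a closed subset of a fibre power of $Z_v$. It depends only on the scheme $Z_v$, compatibly with base change.

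\emph{Models for $Z_v$.} Off $\mm$, the scheme $Z_v$ is trivial at a simple zero. At a multiple zero it is determined by the $\epsilon_v$ lower coefficients $c_{v,i}\in\nn$ of the Weierstrass polynomial of $f$.

Let $v$ lie in $\mm$, with $m=m_v$. Then $Z_v$ is given by $\varphi(t)=-s$, where $\varphi\in t^mR[[t]]$ is the expansion of $F/f_0$. Its reduction $\varphi_0$ is a rational function. Define
\[
\varphi_c=(1+c_v)\varphi_0\ \text{ if $v$ is ordinary},\qquad
\varphi_c=\varphi_0+\sum_{i<\epsilon_v}c_{v,i}t^{m+i}\ \text{ otherwise}.
\]
The order of $t\varphi_0'$ is $m+1$ in the first case and $m+\epsilon_v$ in the second. So the $c$-derivatives of $\varphi_c$ form a basis of $t^m\kappa[[t]]/(t\varphi_0')$. By induction modulo powers of $\nn$, there are parameters $c$ in $\nn\widehat R$ and a series $t'\in t+\nn t\widehat R[[t]]$ with $\varphi(t)=\varphi_c(t')$. To first order,
\[
dc_{v,i}=dg_{v,i},\qquad dc_v=dg_{v,0}/g_{v,0}(F).
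\]

The image of $t'$ in the finite free algebra $\mathcal O(Z_v)\otimes\widehat R$ solves $\varphi_c(t')=-s$. After clearing a denominator, this is a finite system of polynomial equations over $R$. Artin approximation \cite[Thm. 1.10]{Artin} gives a solution over $R$ congruent to the formal one modulo $\nn^2$. The new $t'$ generates $\mathcal O(Z_v)$ by Nakayama's lemma. Comparing degrees, $Z_v$ is isomorphic to the branch of $\varphi_c(t)=-s$ at $t=0$.

Let $\mathbf c$ collect all the parameters $c_{v,i}$, omitting the $c_v$ at ordinary points. It has $\deg E\leq k$ entries. Restricted to the tangent directions $W_b$ in which only $a$ varies, $d\mathbf c$ has kernel $W_b(-E)$. By \eqref{uniform} it is surjective.

\emph{Ordinary points.} Let $N$ be a common multiple of the $N_v$, prime to $p$, and substitute $s=\tau^N$. It suffices to treat the pullback of $\mathcal G$, because $\mathcal G$ is a summand of its direct image under this finite map.

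At an ordinary point, Lemma \ref{lem wild}(1) shows that $Z_v$ is pulled back from $t^{m_v}+t^{m_v+1}=z$ by
\[
z=-\frac{s\,g_{v,1}(F)^{m_v}}{(1+c_v)\,g_{v,0}(F)^{m_v+1}}.
\]
By Lemma \ref{lem wild}(2), the pullback of $\mathcal G$ is a sum of extensions by zero of sheaves
\[
\mathcal N\otimes\mathcal L\Big(\sum_{v\in S_1}\gamma_v(1+c_v)^{1/N_v}\tau^{-N/N_v}\Big).
\]
Here $\mathcal N$ is \'etale locally a pullback by $(\tau,\mathbf c)$, and $S_1$ is a set of ordinary points. The constants $\beta_v=\gamma_v/g_{v,0}(F)$ satisfy the first condition of \eqref{critical}.

If $S_1$ is empty, the summand is a pullback by $\Xi=(\tau,\mathbf c)$. Otherwise let $S\subseteq S_1$ be the set where $N_v$ takes its least value $N_0$, and write the argument of $\mathcal L$ as $H\tau^{-N/N_0}$. The function $H$ is regular, and the summand is a pullback by $\Xi=(\tau,\mathbf c,H)$. In the directions $W_b$ we have
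\[
dH=N_0^{-1}\sum_{v\in S}\beta_vg_{v,0}.
\]
This is nonzero on $\ker d\mathbf c$, because $F$ is not critical.

In both cases $(b,\Xi)$ is a smooth map to the product of $B$ with an affine space. A constructible sheaf on a variety over a field is universally locally acyclic over that field \cite[Th. finitude, 2.16]{SGA4}. Base change to $B$ and smooth pullback finish the proof.
\end{proof}

\subsection{The critical locus}\label{sec critical}

\begin{prop}\label{prop codim}
For each $b\in B(\kappa)$, the critical elements have codimension at least $2\theta k-3/2$ in $W_b$.
\end{prop}

\begin{proof}
Suppose that $E=\sum\epsilon_vv$ occurs as some $E(F)$ and has degree $e\leq k$. Every such $F$ lies in the subspace $L_E\supseteq W_b(-E)$ defined by these conditions:
\begin{itemize}
\item off $\mm$, $\ord_vF\geq\epsilon_v$;
\item on $\mm$, $g_{v,i}=0$ for all $i<\epsilon_v$ with $p\nmid m_v+i$, and $g_{v,0}=0$ if $\epsilon_v=1$.
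\end{itemize}
The conditions are independent by \eqref{uniform}. Count those at $v$, subtracting one when $v$ is off $\mm$, since then $v$ can move. The net count is at least $2\theta\epsilon_v$. Indeed, at a point of $E$ off $\mm$ it is $\epsilon_v-1\geq\epsilon_v/2$. On $\mm$ it is $1$ if $\epsilon_v=1$. For $\epsilon_v\geq2$ it is at least $\epsilon_v-\lceil\epsilon_v/p\rceil$, which is at least $\epsilon_v/2$ for odd $p$ and at least $\epsilon_v/3$ for $p=2$.

If $\deg E(F)>k$, choose $E'\leq E(F)$ of degree $k$ that agrees with $E(F)$ at all but at most one point of its support. At that point, of multiplicity $j$, omit the extra condition for $j=1$. The net count there is still at least $(j-1)/2$. So these $F$ have codimension at least $2\theta(k-1)$.

For the second kind of critical element, fix $E$, $S$ and $(\omega_v)$. The set $S$ is disjoint from $E$. Write $N$ for the common value of $N_v$. Let $Z\subseteq L_E$ be the locally closed cone on which $g_{v,0}g_{v,1}\neq0$ for $v\in S$ and \eqref{critical} is solvable, with $E$ in place of $E(F)$. We claim that
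\begin{equation}\label{claim}
\operatorname{codim}_{L_E}Z\geq\lfloor(k-e)/2\rfloor-1.
\end{equation}
All the conditions are constructible in $(F,E)$, and there are finitely many choices of $S$ and $(\omega_v)$. So the claim gives total codimension at least $2\theta e+(k-e)/2-3/2\geq2\theta k-3/2$.

We use two consequences of \eqref{uniform}.
\begin{enumerate}
\item[(a)] A nontrivial relation among the forms $g_{v,0}$, $v\in S$, on $W_b(-E)$ involves more than $k-e$ points.
\item[(b)] Imposing one nontrivial linear condition on $(g_{v,0},g_{v,1})$ at each of more than $k-e$ points of $S$ has codimension at least $\lfloor(k-e)/2\rfloor$ in $L_E$.
\end{enumerate}

Let $Z_0$ be an irreducible component of $Z$, and let $X$ be the normalization of the closure of $\PP(Z_0)$. If $X$ is a point, \eqref{claim} holds for $Z_0$ because $\dim L_E\geq k-e$. Assume $\dim X\geq1$. For $v\in S$,
\[
R_v:=g_{v,0}^{m_v'+1}/g_{v,1}^{m_v}
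\]
is a nonzero rational section of $\mathcal O_X(1-N)$.

Suppose some $R_v$ has a pole along a prime divisor $D$. Trivialize $\mathcal O(1)$ at the generic point of $D$. Solve \eqref{critical} in a finite extension of the function field, and extend $\ord_D$ to that field. Let $S'$ be the set where $\ord_D\beta_v$ is least. This least value is negative, so $g_{v,1}$ vanishes on $D$ for each $v\in S'$. Divide the relation in \eqref{critical} by a $\beta_v$ of least order and reduce. The forms $g_{v,0}$ on $W_b(-E)$ are constant, so we obtain a nontrivial relation supported on $S'$. By (a), $|S'|>k-e$. Now (b) applies to the cone over the image of $D$, which has dimension $\dim Z_0-1$. This gives \eqref{claim}.

Suppose instead that no $R_v$ has a pole. Since $\mathcal O_X(1)$ is ample, $N=1$ and each $R_v$ is constant. Now $N=1$ forces $m_v=2$, so $R_v=(g_{v,0}/g_{v,1})^2$. Hence $g_{v,0}/g_{v,1}$ is constant on $Z_0$ for every $v\in S$. Since $|S|>k-e$ by (a), the claim follows from (b).
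\end{proof}

\subsection{The large eigenvalues}
Put
\[
c=\lceil2\theta k-3/2\rceil,\qquad w=2h-c+1,\qquad j_0=\lceil h-w/2\rceil.
\]
Let $\mathcal M^+(n)$ be the sum of the terms with $j<j_0$ in Lemma \ref{lem mainterm}. Since $Q\geq4$ and $j_0\leq d$,
\begin{equation}\label{tail}
|\mathcal M(n)-\mathcal M^+(n)|\leq2^{6d}\dim V\cdot Q^{w/2}.
\end{equation}
The Grothendieck-Lefschetz formula gives a unique expression
\begin{equation}\label{eigen}
\sum_{f\in A(\FF_Q)}\chi_V(f)=\sum_\alpha n_\alpha\alpha^n,
\end{equation}
with distinct nonzero $\alpha$ and nonzero integers $n_\alpha$.

\begin{prop}\label{prop large}
The terms of \eqref{eigen} with $|\alpha|>q^{w/2}$ add up to $\mathcal M^+(n)$.
\end{prop}

\begin{proof}
Let $\Sigma\subseteq B_\kappa\times\PP^h$ be the complement of the largest open set on which $\mathcal F$ is universally locally acyclic. By Propositions \ref{prop ula} and \ref{prop codim}, each closed fibre of $\Sigma$ meets the hyperplane $s=0$ in dimension at most $h-1-c$. That fibre therefore has dimension at most $\delta:=h-c$. By semicontinuity, so does every fibre.

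Pull back to any strictly henselian trait mapping to $B_\kappa$. The vanishing cycle sheaf $R^j\Phi\mathcal F$ is supported in $\Sigma$. Its support also has dimension at most $h-j$ \cite[I, 4.2]{SGA7}. So its cohomology vanishes above degree $\delta+h-j$, and the hypercohomology of $R\Phi\mathcal F$ vanishes above degree $h+\delta$. Let $\mathcal R^i$ be the $i$th direct image of $\mathcal F$ on $B$. By the vanishing cycle sequence, all its specialization maps are isomorphisms when $i>h+\delta+1=w$. Thus $\mathcal R^i$ is lisse for $i>w$.

Each $\mathcal R^i$ is mixed of weights at most $i$ \cite[3.3.1]{Del}. Let $\mathcal V$ be the virtual lisse sheaf $\sum_{i>w}(-1)^i\mathcal R^i$ minus the geometrically constant virtual sheaf with trace $\mathcal M^+(n)$. Its trace at $b\in B(\FF_Q)$ is $S_b(n)-\mathcal M(n)+O(Q^{w/2})$. By Lemma \ref{lem variance}, this trace has mean square $O(Q^w)$.

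Write $\mathcal V$ as an integer combination of distinct irreducible lisse sheaves on $B$. Each is pure \cite[3.4.1]{Del}. Suppose that the largest weight occurring exceeds $w$. Let $\mathcal V'=\sum k_i\mathcal V_i$ be the part of that weight, twisted to weight zero. The mean square of its trace tends to zero with $n$.

On the other hand, by the trace formula and the weight bound, this mean square is, up to $o(1)$, the trace of the $n$th power of Frobenius on the geometric coinvariants of $\mathcal V'\otimes\mathcal V'^\vee$. The eigenvalues there have absolute value $1$. Tensor products of irreducible representations are semisimple in characteristic zero, so by Schur's lemma the eigenvalue $1$ has multiplicity $\sum k_i^2$. The Ces\`aro mean over $n$ is then $\sum k_i^2>0$, a contradiction.

So $\mathcal V$ has weights at most $w$. Evaluating at the point of $B(\FF_q)$ that defines $A$ proves the proposition.
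\end{proof}

\subsection{The number of eigenvalues}

\begin{prop}\label{prop count}
In \eqref{eigen} we have $\sum|n_\alpha|\leq2^{8d-1}\dim V$.
\end{prop}

\begin{proof}
Fix $\lambda$ and put $G=G_\lambda$. Let $S_\lambda(n)$ be the sum over $A(\FF_Q)$ of the $\lambda$ term of \eqref{point}. It suffices to show that, after cancellation, $S_\lambda$ has at most $2^{7d}\dim V$ eigenvalues counted with multiplicity.

Embed the algebraic numbers in $\overline{\QQ}_p$. The \emph{slope} of a number is its valuation, normalized so that $q$ has slope $1$. Our eigenvalues occur in the compactly supported cohomology of $\varpi_\lambda^{-1}(A)$. This variety has dimension at most $h$, so their slopes are at most $h$ \cite[3.3.8]{Del}.

Let $L_1,\ldots,L_m$ be affine equations for $A$, where $m=d-h$. Introduce the $\nu=r+m\leq2d-1$ variables $z=(y,u)$ and the $G$-invariant polynomial $H(z)=\sum_ju_jL_j(\varpi_\lambda(y))$. The exponents of its monomials have weight $1$ in the monoid
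\[
\Gamma=\{\mathbf w=(\mathbf a,\mathbf b)\in\NN^r\times\NN^m: a_i\leq e_i|\mathbf w|\},
\]
where the weight is $|\mathbf w|:=\sum b_j$.

\emph{Dwork's operator.} We recall the standard construction (see \cite{AS}). Let $\gamma$ be a root of $\sum t^{p^i}/p^i$ with $\ord_p\gamma=1/(p-1)$. Let $\Theta(t)\in\ZZ_p[[\gamma t]]$ be the Artin-Hasse exponential of $\gamma t$. If $\hat a$ is the Teichm\"uller lift of $a\in\FF_{p^l}$, then $\prod_{i<l}\Theta(\hat a^{p^i})=\Theta(1)^{\Tr a}$, and $\Theta(1)$ is a primitive $p$th root of unity.

Let $K$ be obtained by adjoining $\gamma$ to the unramified extension of $\QQ_p$ with residue field $\FF_q$. Let $\phi$ be its Frobenius automorphism fixing $\gamma$. Let $\Theta_H$ be the product of $\Theta(\hat az^{\mathbf w})$ over the terms $az^{\mathbf w}$ of $H$. It is $G$-invariant, and its coefficient of $z^{\mathbf w}$ is divisible by $\gamma^{|\mathbf w|}$.

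Let $\mathcal B^i$ be the $K$-Banach space with orthonormal basis
\[
\gamma^{|\mathbf w|}z^{\mathbf w}\bigwedge_{j\in I}\dlog z_j,\qquad\mathbf w\in\Gamma,\quad I\subseteq\operatorname{supp}\mathbf w,\quad|I|=i.
\]
Let $U_p$ send $z^{\mathbf w}$ to $z^{\mathbf w/p}$ if $p\mid\mathbf w$, and to zero otherwise. The semilinear operator $T_1=\phi^{-1}\circ U_p\circ\Theta_H$ acts on the coefficients of forms and commutes with $G$. Its matrix entries from weight $j$ to weight $j'$ are divisible by $\gamma^{pj'-j}\gamma^{j-j'}$, hence by $p^{j'}$. So $T=T_1^{\log_pq}$ is linear and completely continuous, and it has an entire Fredholm determinant \cite{Serre}. Also $T^n=U_Q\circ\Theta_n$, where $U_Q=U_p^{\log_pQ}$ and $\Theta_n=\prod_{p^i<Q}\Theta_H^{\phi^i}(z^{p^i})$.

\emph{The trace formula.} If $z^Q=\sigma z$, grouping the terms of $H$ into $\sigma$-orbits gives $\Theta_n(\hat z)=\Theta(1)^{\Tr H(z)}$, with the trace taken from $\FF_Q$ to $\FF_p$. We claim that
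\begin{equation}\label{dwork}
\sum_{z^Q=\sigma z}\Theta_n(\hat z)=\sum_i(-1)^iQ^{\nu-i}\Tr(\sigma T^n\mid\mathcal B^i).
\end{equation}
Since $\sigma$ is conjugate to $\sigma^{-1}$ in $G$, we may choose the direction of its action on $\mathcal B^i$.

By linearity, replace $\Theta_n$ with a monomial $z^{\mathbf w}$, $\mathbf w\in\Gamma$. The only exponent that can contribute to the trace is $\mathbf w'=\sum_{j\geq1}Q^{-j}\sigma^j\mathbf w$, and it lies in $\Gamma$ if it is integral. Both sides factor over the cycles of $\sigma$. On a cycle of length $l$, the left side is a sum of one power of $\hat z$ over $\FF_{Q^l}$. It equals $Q^l$ if $\mathbf w$ vanishes on the cycle, $Q^l-1$ if $\mathbf w'$ is integral and positive there, and $0$ otherwise. On the right, $I$ must omit the whole cycle or contain it. These choices contribute $Q^l$ and $-1$, and the second is allowed exactly when $\mathbf w'$ is positive there. This proves \eqref{dwork}.

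Summing over $u$ detects the equations of $A$. Averaging \eqref{dwork} against $\chi_{V_\lambda}$ therefore gives
\begin{equation}\label{fredholm}
\exp\Big(-\sum_{n\geq1}Q^mS_\lambda(n)\frac{t^n}n\Big)=\prod_i\det\big(1-q^{\nu-i}tT\mid(\mathcal B^i\otimes V_\lambda)^G\big)^{(-1)^i}.
\end{equation}
All reciprocal zeros and poles on the left have slope at most $m+h=d$. It remains to count the eigenvalues of $T$ of slope at most $d$ on the spaces in \eqref{fredholm}.

\emph{The count.} Since $G$ is a product of symmetric groups, $V_\lambda$ has a model over $\ZZ$. Taking invariant lattices in each weight gives an orthonormal basis of $(\mathcal B^i\otimes V_\lambda)^G$, with weights $j_1\leq j_2\leq\cdots$. The divisibility of the entries of $T_1$ persists in this basis. Hence $\bigwedge^lT_1$ is divisible by $p^{j_1+\cdots+j_l}$, and $\bigwedge^lT$ is divisible by $q^{j_1+\cdots+j_l}$. If $T$ has $l$ eigenvalues of slope at most $d$, then $j_1+\cdots+j_l\leq ld$. It follows that
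\[
l\leq\sum_{a\geq1}\max(d+1-j_a,0).
\]

Fix $\mathbf b$ of weight at most $d$. By \eqref{orbits}, the allowed exponents $\mathbf a$ form at most $2^{3d+1}$ orbits under $G$. Each orbit contributes at most $2^\nu\dim V$ invariants, summed over all $i$. Moreover,
\[
\sum_{\mathbf b}\max\Big(d+1-\sum b_j,\,0\Big)=\binom{m+d+1}{d}\leq2^{2d}.
\]
The total is at most $2^{3d+1}\,2^{2d-1}\,2^{2d}\dim V=2^{7d}\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $n=1$. Propositions \ref{prop large} and \ref{prop count}, with \eqref{tail}, give
\[
q^h|E_A(\chi_V)-E_{d,M}(\chi_V)|\leq(2^{8d-1}+2^{6d})\dim V\cdot q^{w/2}.
\]
Finally, $w/2-h=(1-c)/2\leq5/4-\theta k$.
\end{proof}

\subsection{Bounded statistics}
Let $\mathbf 1_\lambda$ be the indicator of the cycle type $\lambda=(e_1,\ldots,e_r)$, and let $z_\lambda$ be the order of its centralizer. The function $e\mathbf 1_{(e)}$ is the alternating sum of the hook characters of $S_e$, so it has norm $2^{e-1}$. Inducing the product of these functions from $\prod S_{e_i}$ gives $z_\lambda\mathbf 1_\lambda$. Thus
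\[
z_\lambda\|\mathbf 1_\lambda\|\leq2^d\binom d{e_1,\ldots,e_r}\leq(2r)^d.
\]
Since $\sum1/z_\lambda=1$, a statistic bounded by $1$ and supported on partitions with at most $L$ parts has norm at most $(2L)^d$.

\begin{proof}[Proof of Theorem \ref{thm bounded}]
Put $y=d/L$. We may assume $q\geq4$ and $y\leq k/2$, since otherwise the bound exceeds $2$. Call a monic polynomial \emph{smooth} if all its irreducible factors have degree at most $y$. Write $f=uf'$, with $u$ the largest smooth divisor. Then $f'$ has at most $L$ irreducible factors.

Let $D$ be coprime to $M$ with $\deg D\leq k$. The probability that $D\mid f$ is $q^{-\deg D}$, both on $A$ and on the polynomials coprime to $M$.

Fix a smooth $u$ coprime to $M$ with $\deg u\leq k/2$. By \eqref{uniform}, the set $\{f/u:f\in A,\ u\mid f\}$ is $\lceil k/2\rceil$-uniform with modulus $M$. Apply Theorem \ref{thm main} to the statistic that equals $P(uf')$ when $f'$ has no nonconstant smooth divisor, and equals $0$ otherwise. Its norm is at most $(2L)^d$. Since $\sum_uq^{-\deg u}\leq k/2+1\leq2^d$, the contributions of these $u$ to the two means differ in total by at most $(2^{10}L)^dq^{2-\theta k/2}$.

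It remains to bound the probability that $\deg u>k/2$ in either space. Define a nonnegative multiplicative function $g$ by $\sum_{D\mid u}g(D)=\exp(\deg u/y)$. If $\deg u>k/2$, then $u$ has a divisor with degree in $(k/2,k]$. So the sum of $g(D)$ over smooth $D\mid f$ of degree at most $k$ is at least $\exp(k/2y)$. With $z_\pi=\exp(\deg\pi/y)$, Markov's inequality bounds the probability by
\[
\exp\Big(-\frac k{2y}\Big)\prod_{\deg\pi\leq y}\Big(1+\frac{z_\pi-1}{q^{\deg\pi}-z_\pi}\Big).
\]
For $q\geq4$, the fraction is at most $6\deg\pi/(yq^{\deg\pi})$. Also $\sum_{\deg\pi\leq y}\deg\pi/q^{\deg\pi}\leq y$. So the product is at most $\exp(6)$, and the theorem follows.
\end{proof}

\section{Examples}

\subsection{Quadratic excess and sign}
The quadratic excess of \cite{Hyde} is the character of the second exterior power of the permutation representation, so it has norm $\binom d2$. The number of roots has norm $d$, and the sign has norm $1$. Suppose $M=1$, $k\geq\varepsilon d$ and $q\geq2^{96/\varepsilon}$. Then the means of all three statistics on $A$ agree with Hyde's values to within $d^2q^{2-k/12}$.

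\subsection{Irreducible polynomials}
Let $I_d(q)$ be the number of irreducibles in $\poly_d(\FF_q)$.

\begin{cor}
Suppose $k\geq\varepsilon d$ and $q\geq2^{108/\varepsilon}$. A $k$-uniform affine subspace of dimension $h$ and modulus $M$ contains
\[
(1+\eta)\,q^{h-d}I_d(q)\prod_{\pi\mid M}\big(1-q^{-\deg\pi}\big)^{-1}
\]
irreducible polynomials, where $|\eta|\leq q^{2-k/12}$.
\end{cor}

\begin{proof}
Take $P=d\mathbf 1_{(d)}$, which has norm $2^{d-1}$. Every irreducible of degree $d$ is coprime to $M$, and $E_{d,M}(P)\geq dI_d(q)/q^d\geq1/2$. So the relative error in Theorem \ref{thm main} is at most $2^{9d}q^{2-k/6}\leq q^{2-k/12}$.
\end{proof}

One special case is $A=\{f_0+Mg:\deg g<h\}$, where $k=h$. Here $M$ is any modulus coprime to $f_0$ with $\deg M+h\leq d$.

\subsection{Subspaces containing no progressions}\label{sec generic}
Choose $F_1,\ldots,F_h$ independently and uniformly among the polynomials of degree less than $d$. View them as linear forms on the dual space $\PP^{d-1}$, and let $k=\lfloor h/4\rfloor\geq1$. Their span satisfies \eqref{uniform} with $\mm=\infty$ unless they have a common zero on the $k$th secant variety of the rational normal curve. That variety has dimension $2k-1$ and degree $\binom{d-k}k\leq2^d$.

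A random form vanishes identically on a given irreducible variety with probability at most $1/q$. Otherwise it lowers the dimension without raising the total degree. By induction, $h$ forms have a common zero on an irreducible variety $X$ with probability at most $2^hq^{\dim X-h}\deg X$. So $k$-uniformity fails with probability at most $4^dq^{-h/2}$.

The forms are dependent with probability at most $q^{h-d}$. A uniform $h$-dimensional subspace contains a pair $G,xG$ with $G\neq0$ with probability at most $q^{2h-d}$. Now fix $q\geq2^{5/\varepsilon}$, and let $d\to\infty$ with $\varepsilon d\leq h\leq d/3$. Almost every subspace is then $\lfloor h/4\rfloor$-uniform and contains no progression with $q^2$ terms. For random subspaces, equidistribution across all translates can also be approached through linear hashing \cite{DD}. Theorem \ref{thm main} gives a criterion for each individual subspace.

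\subsection{Local dependencies}

\begin{prop}\label{prop converse}
Let $G\in\kappa[x]$ be monic of the least degree $j$ for which $W\otimes\kappa\to\kappa[x]/(G)$ is not surjective. Suppose $3j\leq d$. There is a factorization statistic $P$ with the following property. Over every large enough extension $\FF_Q$ that splits $G$, some translate $A\subseteq\poly_d(\FF_Q)$ of $W\otimes\FF_Q$ satisfies
\[
|E_A(P)-E_d(P)|\geq\tfrac12Q^{-j}.
\]
\end{prop}

\begin{proof}
Choose a nonzero linear form on $\FF_Q[x]/(G)$ that kills $W$. By the minimality of $j$, it kills no nonzero ideal. Let $\xi$ be its composite with a nontrivial additive character. If $D$ is monic and $\deg D\leq d-j$, the mean of $\mathbf 1_{D\mid f}\,\xi(f)$ on $\poly_d(\FF_Q)$ is $Q^{-\deg D}$ when $G\mid D$, and $0$ otherwise.

Let $G$ have $\omega\leq j$ distinct roots. Put $P=\binom R\omega$, where $R(f)$ counts the roots of $f$ in $\FF_Q$ with multiplicity. Then $P(f)=\sum_{D\mid f}c(D)$, summed over split monic $D$, where $c(D)$ is the coefficient of $t^\omega$ in $\prod_{\pi^e\|D}t(1+t)^{e-1}$. Only polynomials $D$ with at most $\omega$ distinct roots contribute, and $c(G)=1$.

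The proper multiples of $G$ contribute $O_d(Q^{-j-1})$ to the mean of $P\xi$. The $D$ of degree greater than $d-j$ contribute $O_d(Q^{\omega+j-d-1})$, which is also $O_d(Q^{-j-1})$. So the mean of $P\xi$ is $Q^{-j}(1+O_d(1/Q))$. Since $\xi$ has mean zero and is constant on the translates of $W\otimes\FF_Q$, one of those translates has the stated discrepancy.
\end{proof}

\end{document}
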